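\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{clm}{Claim}[thm]
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand{\eps}{\varepsilon}

\title{Trees do not maximise the average size of a connected induced subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We prove that the largest average order of a connected induced subgraph, among connected graphs of order $n$, is $n-(\kappa+o(1))\log_2n$. The constant $\kappa$ is given by a variational formula and satisfies $1\leq\kappa<1.573$. We also describe the coarse structure of the extremal graphs. This gives an asymptotic answer to a problem of Kroeker, Mol and Oellermann. Since the corresponding constant for trees is $2$, it also shows that large extremal graphs are never trees, which answers a question of Cambie, Jooken and Wagner.
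\end{abstract}

\section{Introduction}
Suppose that the nodes of a network fail independently, each with probability $1/2$, and we are told only that the survivors form a connected network. The number of survivors we should then expect is the average order of a connected induced subgraph. It is natural to ask which networks make this number as small, or as large, as possible.

For trees both extremes are well understood. Jamison \cite{Jam83} showed that the average order of a subtree is least for the path. He also showed that a typical subtree can contain almost every vertex, as happens for a long path with a suitable bundle of leaves at each end. Mol and Oellermann \cite{MO19} made this construction quantitative, and Cambie, Wagner and Wang \cite{CWW21} proved that the maximum over trees of order $n$ is $n-2\log n+O(1)$. (We write $\log$ for the logarithm to base $2$.)

Kroeker, Mol and Oellermann \cite{KMO18} raised both extremal problems for general connected graphs. They conjectured that the minimum is still attained by the path, and this was proved independently by Vince \cite{Vin22} and Haslegrave \cite{Has22}. Chen and Ma \cite{ChM26} have recently obtained sharp lower bounds for $2$-connected graphs and for graphs of minimum degree at least $3$.

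Much less is known about the maximum. Kroeker, Mol and Oellermann found by computer that for $3\leq n\leq9$ it is attained by a $2$-connected graph, and left the general problem open. For large $n$ the best known examples have been trees, and Cambie, Jooken and Wagner \cite{CJW25} asked whether an extremal graph must be a tree. In the other direction, Haslegrave \cite{Has22b} proved that an average of $n-o(n)$ forces almost all vertices to have degree $2$. We know of no earlier result showing that the gap between $n$ and the maximum tends to infinity.

A \textit{connected set} of a graph $G$ is a nonempty set of vertices which induces a connected subgraph. Following \cite{Has22}, we let $N(G)$ and $A(G)$ be the number and the average size of the connected sets, and $N(G;v)$ and $A(G;v)$ the same quantities for those containing a vertex $v$. It will be more convenient to count the vertices that are missed, so we put
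\[M(G)=\abs G-A(G)\qquad\text{and}\qquad M(G;v)=\abs G-A(G;v).\]
The neighbourhood of $v$ is $\Gamma(v)$, and the \textit{cycle rank} of a connected graph is $c(G)=e(G)-\abs G+1$. Finally, define
\[\rho=\inf_{F,v}\frac{M(F;v)}{\log N(F;v)},\]
where $F$ ranges over all connected graphs with at least two vertices and $v$ over the vertices of $F$.

Our main result gives the maximum, up to an error of $o(\log n)$, in terms of this constant.
\begin{thm}\label{main}The maximum of $A(G)$ over connected graphs of order $n$ is
\[n-(4\rho+o(1))\log n.\]
Moreover, $1\leq4\rho\leq2/\log(1+\sqrt2)<1.573$.\end{thm}
We do not determine the numerical value of $\rho$. These bounds nevertheless suffice to show that an extremal graph is essentially one long path, and that it has many cycles.
\begin{thm}\label{structure}If $G$ maximises $A(G)$ among connected graphs of order $n$, then
\begin{itemize}
\item[\rm(i)] $O(\log n)$ vertices of $G$ have degree other than $2$;
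\item[\rm(ii)] $O(\log^2n)$ vertices of $G$ lie on cycles;
\item[\rm(iii)] $G$ has diameter at least $n-n^{1/2+o(1)}$; and
\item[\rm(iv)] $G$ has $n+\Omega(\log n)$ edges.
\end{itemize}
In particular, if $n$ is large then $G$ is neither a tree nor $2$-connected.\end{thm}
The proofs take the two tools used for the minimum in \cite{Has22}, namely an induction on graphs with a set of roots and the extension of connected sets along shortest paths, and apply them to the opposite problem. In Section \ref{final} we show that the maximum for $2$-connected graphs is $n-\Theta(\sqrt n)$, and settle two further problems from \cite{CJW25}.

\section{Proof}
There are two main steps. The first is a local bound, which says that if there are many connected sets containing a vertex then a typical one must miss many vertices. We use the recursion of \cite[Claim 2.1]{Has22}, together with weights in the style of the measure-and-conquer analysis of branching algorithms \cite{FGK09}.

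\begin{lem}\label{local}For every $b>4$ there is a constant $K\geq1$ such that
\[N(G;v)\leq b^{M(G;v)}K^{c(G)}\]
for every connected graph $G$ and vertex $v$. For $b=16$ we may take $K=1$.\end{lem}
\begin{proof}
Put $y=1/b$. A \textit{pair} $(H,S)$ consists of a graph $H$, possibly disconnected or empty, and a set $S$ of vertices, called \textit{roots}, which meets every component. As in \cite{Has22}, a possibly empty set $U\subseteq V(H)$ is \textit{$(S,H)$-connected} if each component of $H[U]$ contains a root. Let $N(H,S)$ be the number of such sets, let $M(H,S)$ be the average of $\abs H-\abs U$ over them, and let
\[f(H,S)=N(H,S)\,y^{M(H,S)}.\]
This function is multiplicative over components, and equals $1$ if $H$ is empty. Removing $v$ gives a bijection from the connected sets of $G$ containing $v$ to the $(\Gamma(v),G-v)$-connected sets, so we must show that $f(G-v,\Gamma(v))\leq K^{c(G)}$.

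Given a root $x$, put $H'=H-x$, $S^*=S\setminus\{x\}$ and $S'=S^*\cup\Gamma(x)$, and let $H^*$ be the union of the components of $H'$ which meet $S^*$. The $(S,H)$-connected sets containing $x$ correspond to the $(S',H')$-connected sets, and those avoiding $x$ are the $(S^*,H^*)$-connected sets. If $q\in(0,1)$ is the proportion avoiding $x$, then
\[M(H,S)=(1-q)M(H',S')+q\bigl(M(H^*,S^*)+\abs H-\abs{H^*}\bigr).\]
Hence, by the weighted AM--GM inequality,
\begin{equation}\label{rec}
f(H,S)=\biggl(\frac{f(H',S')}{1-q}\biggr)^{1-q}\biggl(\frac{y^{\abs H-\abs{H^*}}f(H^*,S^*)}{q}\biggr)^{q}\leq f(H',S')+y^{\abs H-\abs{H^*}}f(H^*,S^*).
\end{equation}

\begin{clm}\label{clm:tree}If $H$ is a tree with a single root, then $N(H,S)\leq4^{M(H,S)}$.\end{clm}
\begin{poc}We use induction on $\abs H$. Write $N,M$ for the parameters of $(H,S)$ and $N',M'$ for those of $(H',S')$. Each component of $H'$ is a tree with a single root, so $N'\leq4^{M'}$; this also holds if $H'$ is empty. Only the empty set avoids the root, so $N=N'+1\geq2$ and
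\[M=M'+(\abs H-M')/N\geq M'+1/N.\]
Since $(1-1/N)^N\geq1/4$, we get $N=N'/(1-1/N)\leq4^{M'+1/N}\leq4^M$.
\end{poc}

Put $\gamma=2\sqrt y<1$. We choose $\alpha\in(\gamma,1)$ and $K\geq1$ so that, with $z=y/(\alpha K)$ and $\eta=\max\{\alpha+z,\gamma/\alpha\}$, we have
\begin{equation}\label{param}\eta+z\biggl(1+\frac{\gamma}{\alpha(1-\gamma)}\biggr)\leq1.\end{equation}
Any $\alpha\in(\gamma,1)$ will do if $K$ is large enough. For $b=16$ we have $\gamma=1/2$, and we take $\alpha=2/3$ and $K=1$. Then $z=3/32$, $\eta=73/96$, and the left-hand side of \eqref{param} is $191/192$.

Edges between two roots have no effect on which sets are $(S,H)$-connected. Deleting all of them gives the \textit{reduction} of the pair, and a pair with no such edges is \textit{reduced}. For a reduced pair, let $H^+$ be the connected graph obtained by adding a vertex $r$ adjacent to all the roots. A \textit{tail} is a maximal path in $H$ in which one end, the \textit{tip}, has degree $1$ in $H^+$, and every other vertex has degree $2$ in $H^+$. Distinct tails are disjoint. Each tail is attached to the rest of $H^+$ by a single edge, whose other end is either $r$ or a vertex of degree at least $3$ in $H^+$. In particular, a tail which contains a root is a whole component of $H$, and contains no other root.

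Give a vertex $u$ of $H$ the weight $w(u)=\gamma/\alpha$ if it is a tip, $w(u)=\gamma$ if it is any other vertex of a tail, and $w(u)=1$ otherwise. Note that $y\leq w(u)\leq1$. Define
\[g(H,S)=\alpha^{\abs S}K^{c(H^+)}\prod_{u\in V(H)}w(u).\]
For a pair which is not reduced, $g$ means its value on the reduction. Like $f$, this function is multiplicative over components.

\begin{clm}\label{clm:compare}Let $(H,S)$ be a reduced pair in which no component is a tree with a single root, and let $X$ be a connected set of $H$ containing exactly one root, $x$.
\begin{itemize}
\item[(a)] Suppose $X$ meets no tail, and let $S_X$ consist of $S\setminus\{x\}$ and the vertices outside $X$ with a neighbour in $X$. Passing to the reduction of $(H-X,S_X)$ does not increase $c(H^+)$, or the weight of any remaining vertex.
\item[(b)] Suppose $(H-X,S\setminus\{x\})$ is a pair. Passing to it decreases $c(H^+)$ by at least $1$, and does not increase the weight of any remaining vertex.
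\end{itemize}\end{clm}
\begin{poc}Vertices outside tails already have the largest weight, so for the statements about weights it is enough to check that the vertices of surviving tails keep their degrees in $H^+$.

In (a), we contract $X\cup\{r\}$ in $H^+$ and then delete some edges, keeping the graph connected. This cannot increase the cycle rank. Every edge meeting a tail is a bridge, and remains one after the contraction, so none of these edges is deleted.

In (b), $H^+$ loses the edge $rx$, at least $\abs X-1$ edges inside $X$, and all edges from $X$ to $H-X$. Since $H[X]$ is not both a tree and a component of $H$, this is at least $\abs X+1$ edges, so the cycle rank drops. No tail contains a root. Thus if $X$ meets a tail, it contains the vertex to which that tail is attached. If $X$ contains that vertex, then it contains the whole tail, because every component of $H-X$ has a root. So each tail is either removed entirely or keeps its degrees.
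\end{poc}
In the situation of (b) we therefore have
\begin{equation}\label{del}g(H-X,S\setminus\{x\})\leq\frac{g(H,S)}{\alpha K}\prod_{u\in X}w(u)^{-1}.\end{equation}

\begin{clm}\label{clm:potential}Every reduced pair satisfies $f(H,S)\leq g(H,S)$. If some root has at least two neighbours in $H$, then $f(H,S)\leq\eta\,g(H,S)$.\end{clm}
\begin{poc}We use induction on $\abs H$, the empty case being trivial. Since reduction changes neither $f$ nor $g$, we may apply the first inequality to any smaller pair. Write $g=g(H,S)$.

First suppose that some component $T$ is a tree with a single root $x$. Say $T$ contains $t\geq1$ tails, with $p$ vertices in total. Given the rest of an $(S,H)$-connected set, its intersection with a tail of $k$ vertices is either forced to be empty or can be any of the $k+1$ initial segments. Thus $M(T,\{x\})\geq p/2$, and Claim \ref{clm:tree} gives
\[f(T,\{x\})\leq(4y)^{M(T,\{x\})}\leq\gamma^p=\alpha^{t-1}g(T,\{x\}).\]
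If $x$ has at least two neighbours then $t\geq2$, so $\alpha^{t-1}\leq\eta$. Both statements now follow by applying the induction hypothesis to $H-T$. From now on we assume that there is no such component. Then Claim \ref{clm:compare} applies, no tail contains a root, and every root has a neighbour.

Next suppose that some root $x$ has $d\geq2$ neighbours. None of them is a root, so $\abs{S'}=\abs S+d-1$. Claim \ref{clm:compare}(a) with $X=\{x\}$ gives $f(H',S')\leq\alpha^{d-1}g\leq\alpha g$. Now take $X=V(H)\setminus V(H^*)$, which is connected and has $x$ as its only root. Since $w(x)=1$ and all weights are at least $y$, \eqref{del} gives $y^{\abs X}f(H^*,S^*)\leq zg$. By \eqref{rec}, we have $f(H,S)\leq(\alpha+z)g\leq\eta g$.

Finally, suppose that every root has exactly one neighbour. Choose a path $x_1\cdots x_{j+1}$, with $j\geq1$ as large as possible, such that $x_1$ is its only root and $x_2,\ldots,x_j$ have degree $2$ in $H$. The vertex $x_{j+1}$ is not a leaf, since otherwise this path would be a component with a single root. By maximality, either $x_{j+1}$ is adjacent to a root $x'\neq x_1$, or it has at least two neighbours off the path, none of which is a root. The vertices $x_1,\ldots,x_j$ have degree $2$ in $H^+$, so if any vertex of the path were in a tail then $x_1$ would be too. Hence all vertices of the path have weight $1$.

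Put $S_0=S\setminus\{x_1\}$. For $1\leq i\leq j$, let $X_i$ consist of $x_1,\ldots,x_i$ together with the components of $H-\{x_1,\ldots,x_i\}$ that avoid $S_0$. Applying \eqref{rec} to $x_1,\ldots,x_j$ in turn gives
\begin{equation}\label{iterated}
f(H,S)\leq f\bigl(H-\{x_1,\ldots,x_j\},S_0\cup\{x_{j+1}\}\bigr)+\sum_{i=1}^jy^{\abs{X_i}-i+1}f(H-X_i,S_0).
\end{equation}
The pair in the first term has $\abs S$ roots, and Claim \ref{clm:compare}(a) applies to it. If $x_{j+1}$ is adjacent to a root $x'\neq x_1$, then $x'$ becomes an isolated root in the reduction, so its weight falls from $1$ to $\gamma/\alpha\leq\eta$. Otherwise the pair is already reduced and its root $x_{j+1}$ has at least two neighbours, so the stronger induction hypothesis applies. In both cases the first term is at most $\eta g$.

Each $X_i$ is connected and has $x_1$ as its only root. By \eqref{del}, the $i$th term of the sum is at most
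\[zg\prod_{u\in X_i\setminus\{x_1,\ldots,x_i\}}\frac{y}{w(u)}\leq zg.\]
For $i<j$ we gain a further factor of $\gamma^{j-i}/\alpha$. Indeed, if $x_{i+1},\ldots,x_j$ lie in $X_i$, then each contributes a factor $y\leq\gamma$ to the product. If not, they lie in a tail of $(H-X_i,S_0)$ with tip $x_{i+1}$, so the product of their weights falls from $1$ to $\gamma^{j-i}/\alpha$, a saving which was not used in \eqref{del}. Now \eqref{iterated} and \eqref{param} give
\[f(H,S)\leq\biggl(\eta+z+\frac z\alpha\sum_{k\geq1}\gamma^k\biggr)g\leq g.\qedhere\]
\end{poc}
For the reduction of $(G-v,\Gamma(v))$, the graph $H^+$ is a connected spanning subgraph of $G$. Thus $f(G-v,\Gamma(v))\leq g(G-v,\Gamma(v))\leq K^{c(G)}$.
\end{proof}

The second step shows that a graph for which $M(G)$ is small consists of a few long paths, and that few of its vertices lie on cycles. If a connected graph $G$ is not a cycle, then each component of the subgraph induced by its vertices of degree $2$ is a path, which we call a \textit{thread}. From now on $U$ denotes a uniformly random connected set of $G$, and for a set of vertices $X$ we write $m(X)=\mathbb E\abs{X\setminus U}$. Thus $m$ is additive over disjoint sets, and $m(V(G))=M(G)$.

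We need a theorem of Bankevich and Karpov \cite[Theorem 1]{BK12}: a connected graph with at least two vertices, of which $s$ have degree other than $2$, has a spanning tree with at least $(s-2)/4+2$ leaves. Results of this type were used to bound the number of connected sets from below in \cite{Has22b}, following an observation of Vince.

\begin{lem}\label{threads}Let $G$ be a connected graph with at least two vertices, and write $M=M(G)$. Then at most $16M$ vertices have degree other than $2$, and at most $528M^2$ vertices lie on cycles. If $G$ is not a cycle, then it has at most $20M$ threads.\end{lem}
\begin{proof}
There are at least three connected sets and only one misses no vertex, so $M\geq2/3$. For the cycle of order $n$ we have $M=n\binom n2/(n^2-n+1)\geq n/3$, and the lemma holds. We may therefore assume that $G$ is not a cycle.

The average of $A(G;v)$ over all vertices, weighted by $N(G;v)$, equals $\mathbb E\abs U^2/\mathbb E\abs U\geq A(G)$. Hence some vertex $v$ has $M(G;v)\leq M$, and Lemma \ref{local} gives $N(G;v)\leq2^{4M}$. If $G$ has a spanning tree with $\ell$ leaves, then deleting any set of leaves other than $v$ leaves a connected set, so $\ell-1\leq4M$. By \cite{BK12}, the number $s$ of vertices of degree other than $2$ satisfies $s\leq4(4M+1)-6\leq16M$.

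Suppose there are $t$ threads. We can choose at most $s-1$ of them which, together with these $s$ vertices, form a connected set. Each of the other threads may then be added or omitted, and at most one of them contains $v$. Thus $N(G;v)\geq2^{t-s}$, and $t\leq s+4M\leq20M$.

It remains to bound the number $h$ of vertices on cycles. Let $T$ be a thread with $j\geq2$ vertices. Let $x$ and $x'$ be the vertices outside $T$ adjacent to its two ends (possibly $x=x'$), and put $\overline T=V(T)\cup\{x,x'\}$.
\begin{clm}\label{clm:full}We have $\mathbb P(\overline T\not\subseteq U)\leq3m(T)/j$.\end{clm}
\begin{poc}Condition on the event $\overline T\not\subseteq U$ and on the set $X=U\setminus V(T)$. It suffices to show that the expected number of vertices of $T$ missed by $U$ is then at least $j/3$.

If $x,x'\in X$, then the missed vertices form a uniformly random nonempty interval of $T$, whose expected size is $(j+2)/3$. If $x\neq x'$ and exactly one of them is in $X$, then $U$ meets $T$ in a uniformly random one of $j+1$ initial segments, and misses $j/2$ vertices on average. If neither is in $X$ and $X\neq\varnothing$, then $U$ misses all of $T$. If $X=\varnothing$, then $U$ is a uniformly random nonempty interval of $T$, and misses $j-(j+2)/3\geq j/3$ vertices on average.
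\end{poc}
\begin{clm}\label{clm:break}If $T$ lies on a cycle and $j\geq12M$, then $m(T)\geq j^3/(72Mh)$.\end{clm}
\begin{poc}Let $\mathcal A$ be the family of connected sets of $G$ which contain $\overline T$ and miss at most $2M$ vertices. By Claim \ref{clm:full} and Markov's inequality, $\abs{\mathcal A}\geq N(G)/4$. Let $\mathcal B$ be the family of connected sets of $G-T$ which contain $x$ and $x'$. We map $\mathcal A$ to $\mathcal B$ by removing $T$ and repairing the damage with a shortest path.

Given $Y\in\mathcal A$, either $Y\setminus V(T)$ is already in $\mathcal B$, and we take it as the image, or it has two components $X\ni x$ and $X'\ni x'$. In the latter case, since $G-T$ is connected, we may choose a shortest path from $X$ to $X'$ in $G-T$. Let its internal vertices be $p_1,\ldots,p_k$, in order. These lie outside $Y$, so $1\leq k\leq2M$, and they lie on a cycle through $T$. The image of $Y$ is $B=X\cup\{p_1,\ldots,p_k\}\cup X'\in\mathcal B$.

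We can recover $Y$ from $B$, $p_1$ and $k$. Indeed, since the path is shortest, $X$ is the component of $G[B]-p_1$ containing $x$, and for $i<k$ the vertex $p_{i+1}$ is the only neighbour of $p_i$ in $B\setminus(X\cup\{p_1,\ldots,p_i\})$. So each member of $\mathcal B$ has at most $1+2Mh\leq3Mh$ preimages, and $\abs{\mathcal B}\geq N(G)/(12Mh)$.

For each $B\in\mathcal B$ and each nonempty interval $I$ of $T$, the set $B\cup(V(T)\setminus I)$ is connected. The sizes of these intervals sum to $\binom{j+2}3\geq j^3/6$, so $m(T)\geq j^3\abs{\mathcal B}/(6N(G))\geq j^3/(72Mh)$.
\end{poc}
Let $j_1,j_2,\ldots$ be the orders of the threads to which Claim \ref{clm:break} applies, and let $L$ be their sum. The corresponding values of $m(T)$ sum to at most $M$, so $\sum j_i^3\leq72M^2h$. There are at most $20M$ terms, so by convexity
\[L^3\leq(20M)^2\cdot72M^2h=28800M^4h.\]
On the other hand, $h\leq L+16M+20M\cdot12M\leq L+264M^2$. If $h>528M^2$ then $L>h/2$, which gives $h^2<8\cdot28800M^4=(480M^2)^2$, a contradiction.
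\end{proof}

It follows that when $M(G)$ is small, every long thread separates the graph. The next lemma shows that there must be many connected sets on each side of it, as is familiar from the case of trees \cite{MO19,CWW21}.

\begin{lem}\label{sides}Let $n$ be sufficiently large, and let $G$ be a connected graph of order $n$ with $M(G)\leq2\log n$. Then $G$ has a thread with at least $n/(41\log n)$ vertices. If $T$ is any thread with $j\geq\sqrt n$ vertices, then $G-T$ has two components. If $F$ is either of them, and $x$ is its vertex adjacent to $T$, then
\[N(F;x)\geq\frac{j^2}{8\log n}\qquad\text{and}\qquad m(F)\geq\biggl(1-\frac{6\log n}{\sqrt n}\biggr)M(F;x).\]\end{lem}
\begin{proof}
Write $M=M(G)$. Since $528M^2<\sqrt n$, Lemma \ref{threads} shows that $G$ is not a cycle and that $T$ lies on no cycle. It also shows that some thread has at least $(n-16M)/(20M)\geq n/(41\log n)$ vertices.

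Let $F'$ be the other component of $G-T$, with $x'$ adjacent to $T$. By Claim \ref{clm:full},
\[\mathbb P(\overline T\subseteq U)\geq1-\frac{6\log n}{\sqrt n}\geq\frac12.\]
Given this event, $U\cap V(F)$ is a uniformly random connected set of $F$ containing $x$, which proves the bound on $m(F)$. Exactly $N(F;x)N(F';x')$ connected sets contain $\overline T$, so $N(G)\leq2N(F;x)N(F';x')$. The connected sets which contain $x'$ but not $x$ miss $\binom{j+1}2N(F';x')$ vertices of $T$ in total. Hence
\[\frac{j^2}2N(F';x')\leq M\,N(G)\leq2M\,N(F;x)N(F';x'),\]
and so $N(F;x)\geq j^2/(4M)\geq j^2/(8\log n)$.
\end{proof}

The two theorems now follow by comparing this lemma with a construction.
\begin{proof}[Proof of Theorem \ref{main}]
We begin with the bounds on $\rho$. Lemma \ref{local} with $b=16$ says precisely that $\rho\geq1/4$.

For the upper bound, let $F_k$ be the ladder with $k$ rungs, together with a vertex $v$ adjacent to both ends of the first rung. A set containing $v$ is connected if and only if the rungs it meets form an initial segment, and it contains both ends of an edge between any two consecutive rungs of that segment. Let $P_k(y)$ be the generating function of these sets, with $y$ marking missed vertices. Let $Q_k(y)$ be the same function when $v$ is adjacent to only one end of the first rung. Then $P_0=Q_0=1$, and considering the first rung gives
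\[P_k=P_{k-1}+2yQ_{k-1}+y^{2k},\qquad Q_k=P_{k-1}+yQ_{k-1}+y^{2k}.\]
Let $\lambda(y)$ be the larger root of $(\lambda-1)(\lambda-y)=2y$, which is the leading eigenvalue of this recurrence. For $y$ near $1$ we have $y^2<\lambda(y)$, and so $P_k(y)=\Theta(\lambda(y)^k)$. The convex functions $\theta\mapsto k^{-1}\ln P_k(e^\theta)$ therefore converge near $0$ to the differentiable function $\ln\lambda(e^\theta)$, and so their derivatives converge too. Since $\lambda(1)=1+\sqrt2$ and $\lambda'(1)=\lambda(1)/2$, we obtain
\[\frac{\log N(F_k;v)}k\to\log(1+\sqrt2),\qquad\frac{M(F_k;v)}k=\frac{P_k'(1)}{kP_k(1)}\to\frac12.\]
Thus $4\rho\leq2/\log(1+\sqrt2)$. (For similar calculations, see Vince \cite{Vin21}.)

Next we construct graphs with small $M(G)$, by replacing the leaves in the examples of \cite{Jam83,MO19} with copies of an arbitrary graph. Fix a connected graph $F$ with at least two vertices and a vertex $v$, and write $N_0=N(F;v)$ and $M_0=M(F;v)$. For large $n$, put $k=\lceil2\log n/\log N_0\rceil$ and $W=N_0^k\geq n^2$. Attach $k$ copies of $F$ to each end of a path, by identifying the copies of $v$ with that end, and choose the length of the path so that the resulting graph $G$ has order $n$.

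There are $W^2$ connected sets containing both ends of the path, and they miss $2kM_0$ vertices on average. At most $2nW$ connected sets contain exactly one end, and at most $n^2+2k2^{\abs F}\leq2n^2$ contain neither. Hence
\[M(G)\leq2kM_0+\frac{n(2nW+2n^2)}{W^2}=\frac{4M_0}{\log N_0}\log n+O(1),\]
where the error term depends only on $F$. Since $F$ and $v$ were arbitrary, the minimum of $M(G)$ over connected graphs of order $n$ is at most $(4\rho+o(1))\log n$.

Finally, let $G$ attain this minimum. Since $4\rho<2$, Lemma \ref{sides} applies when $n$ is large. Together with the definition of $\rho$, it shows that if $T$ is a thread with $j\geq\sqrt n$ vertices and $F$ is a component of $G-T$, then
\begin{equation}\label{cost}m(F)\geq(2\rho-o(1))\log j.\end{equation}
For a longest thread we have $\log j=(1-o(1))\log n$. Adding \eqref{cost} over its two sides gives $M(G)\geq(4\rho-o(1))\log n$.
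\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
By Theorem \ref{main} we have $M(G)=(4\rho+o(1))\log n$, so (i) and (ii) follow from Lemma \ref{threads}. Let $T_0$ be a longest thread.

For (iii), fix $\eps\in(0,1/2)$, and call a thread \textit{long} if it has at least $n^{1/2+\eps}$ vertices. No long thread lies on a cycle. So the components that remain when the long threads are deleted are the nodes of a tree, whose edges are the long threads. Suppose this tree has at least three leaves. Then one component of $G-T_0$ contains two of them, say $F_1$ and $F_2$; let $F_0$ be the other component of $G-T_0$. The graphs $F_0,F_1,F_2$ are disjoint, and each is a side of a long thread. By \eqref{cost},
\[M(G)\geq m(F_0)+m(F_1)+m(F_2)\geq(2\rho-o(1))\bigl(1+2(1/2+\eps)\bigr)\log n=(4\rho+4\rho\eps-o(1))\log n,\]
which is a contradiction for large $n$. The tree is therefore a path, and a shortest path in $G$ between its two end nodes contains every long thread. By Lemma \ref{threads}, it contains all but $O(n^{1/2+\eps}\log n)$ vertices. Since $\eps$ was arbitrary, (iii) follows.

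For (iv), apply Lemma \ref{local} with $b=5$ to the two components of $G-T_0$, whose cycle ranks sum to $c(G)$. Using both bounds of Lemma \ref{sides}, we get
\begin{equation}\label{rank}(4-o(1))\log n\leq(1+o(1))M(G)\log5+c(G)\log K.\end{equation}
Since $4\rho\log5<1.573\log5<3.7$, this forces $c(G)=\Omega(\log n)$.
\end{proof}

\section{Final remarks}\label{final}
The derivation of \eqref{rank} works with any $b>4$ in place of $5$, and for any connected graph with $M(G)\leq2\log n$. Thus every connected graph with $n+o(\log n)$ edges satisfies $A(G)\leq n-(2-o(1))\log n$. So logarithmically many independent cycles are needed to improve on the constant for trees.

Lemma \ref{threads} shows that a $2$-connected graph of order $n$ has $A(G)\leq n-\sqrt{n/528}$, and this is sharp up to the constant. To see this, put $k=\lfloor\sqrt n\rfloor$, take a cycle $C$ of length $n-k$, and choose $k$ of its edges, spaced as evenly as possible. For each chosen edge add a vertex adjacent to both its ends. Apart from $k$ singletons, each connected set meets $C$ in the complement of a possibly empty arc $I$. A given arc arises from $2^{k-e(I)}$ sets, where $e(I)=\abs I/k+O(1)$ is the number of chosen edges inside $I$. There are $n-k$ arcs of each size from $1$ to $n-k-1$, so $\abs I=i$ with probability $O(2^{-i/k}/k)$, and $M(G)=O(k)$. Hence the maximum for $2$-connected graphs is $n-\Theta(\sqrt n)$.

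The way in which long cycles are broken also settles two other problems from \cite{CJW25}. Let $\mu(G)$ be the average order of a subtree of $G$, not necessarily induced. Cambie, Jooken and Wagner asked whether $\mu(G)\geq A(G)$ for every connected graph, and conjectured that contracting an edge always decreases $\mu$ by at least $1/3$. Both statements are false, as we see by adapting an example of Cameron and Mol \cite{CM21}. Join vertices $a$ and $a'$ by two paths, with $4t$ and $2t+1$ internal vertices, to form a cycle $C$. Let $v$ be the middle vertex of the shorter path. Attach $s=\lceil\log t\rceil$ leaves to each of $a$ and $a'$ to obtain $G_1$. Form $G_2$ and $G_3$ by attaching to $G_1$ at $v$ a leaf and a triangle respectively. Let $w$ be the number of ways to continue from $v$ into this attachment. Thus $w=1$ for $G_1$ and $w=2$ for $G_2$, while for $G_3$ we have $w=4$ for connected sets and $w=6$ for subtrees.

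In each case, $O(2^st^2+4^st)$ of the objects being counted either miss one of $a,a'$ or contain every vertex of $C$, and these form a proportion $O(1/t)$. Each of the others misses a nonempty arc of $C$, and $O(\log t)$ further vertices. An arc avoiding $a$ and $a'$ arises $4^s$ times if it contains $v$, and $4^sw$ times otherwise. Up to factors $1+o(1)$, there are $t^2$ arcs of the first kind, of total size $t^3$, and $8t^2+t^2$ of the second kind, of total size $32t^3/3+t^3/3$. So the average number of missed vertices is
\[\biggl(\frac{11w+1}{9w+1}+o(1)\biggr)t.\]
The fraction is strictly increasing in $w$. For large $t$ we therefore have $\mu(G_3)<A(G_3)$, and also $\mu(G_1)>\mu(G_2)$, although $G_1$ is obtained from $G_2$ by contracting an edge.

The main question left open is the value of $\rho$. It cannot be found by exhibiting a single optimal graph, because the infimum is not attained. Indeed, suppose that $M_0=\rho\log N_0$, where $M_0=M(F;v)$ and $N_0=N(F;v)\geq2$. Form $G$ from a cycle of length $32$ by attaching $k$ copies of $F$ at every second vertex, and let $u$ be one of these $16$ vertices. Exactly $17N_0^{16k}$ connected sets contain all $16$ of them, and these miss $16kM_0+16/17$ vertices on average. There are $O(N_0^{15k})$ other connected sets containing $u$, each missing $O(k)$ vertices. As $k\to\infty$ we get
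\[M(G;u)-\rho\log N(G;u)\to\frac{16}{17}-\rho\log17<0,\]
contrary to the definition of $\rho$. We do not expect either of the bounds on $\rho$ in Theorem \ref{main} to be tight.

\end{document}
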